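# A short proof of the Tao–Tian singularity removal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a stationary admissible Yang–Mills connection of small energy, in dimension $n\ge4$, is gauge equivalent to a smooth connection, with estimates on all derivatives. The only gauge used is the radial gauge. The analytic inputs are the Hardy–Littlewood maximal theorem and classical facts about the Euclidean Laplacian. The proof needs only that the singular set have zero $(n-2)$-dimensional Hausdorff measure.

## 1. Introduction

Let $n\ge4$. Let $G\subset U(N)$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. Repeated coordinate indices are summed. A connection is a $\mathfrak g$-valued 1-form $A$, with curvature
$$F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j],\qquad |F|^2=\langle F_{ij},F_{ij}\rangle .$$
It is *Yang–Mills* if $\partial_iF_{ij}+[A_i,F_{ij}]=0$. A $G$-valued map $\sigma$ acts by
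$$\sigma(A)=\sigma A\sigma^{-1}-d\sigma\,\sigma^{-1}.$$
This action preserves the Yang–Mills equation and replaces $F$ by $\sigma F\sigma^{-1}$.

A connection on $[-1,2]^n$ is an *admissible Yang–Mills connection* if $F\in L^2$ and $A$ is smooth and Yang–Mills outside a closed set $S$ with $\mathcal H^{n-4}(S)<\infty$. It is *stationary* if
$$\int\Big(|F|^2\operatorname{div}X-4\langle F_{ij},F_{ik}\rangle\,\partial_kX^j\Big)=0\tag{1}$$
for every smooth vector field $X$ with compact support in $(-1,2)^n$.

**Theorem 1** (Tao–Tian [TT]). *There are positive constants $\varepsilon_0,C_0,C_1,\dots$, depending only on $n$ and $G$, with the following property. Let $A$ be a stationary admissible Yang–Mills connection on $[-1,2]^n$ with singular set $S$, and suppose that $\|F\|_{L^2}\le\varepsilon\le\varepsilon_0$. Then there is a smooth gauge transformation $\sigma$ on $[0,1]^n\setminus S$ such that $\sigma(A)$ extends smoothly to $[0,1]^n$, and*
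$$|\nabla^j\sigma(A)|\le C_j\varepsilon\quad\text{on }[0,1]^n,\qquad j=0,1,2,\dots$$

*Normalization.* The arXiv version of [TT] prints the hypothesis as $\int|F|^2\le\varepsilon$. With that normalization the bound has to read $C_j\sqrt\varepsilon$. Indeed, the $U(1)$ connection $\sqrt{-1}\,c\,x_1dx_2$ has energy of order $c^2$, while its curvature has size of order $c$ in every gauge.

### Previous proofs

The case $n=4$ is due to Uhlenbeck [U]. Tian [T] treated higher dimensions assuming the existence of a good gauge. Tao and Tian supplied the gauge in three stages: an induction on scales in which radial gauges are averaged inside $G$, an approximation by smooth connections, and a Coulomb gauge theorem in Morrey spaces. The last was proved independently by Meyer and Rivière [MR]. Caniato and Rivière [CR] extended the Coulomb gauge method to weak connections in dimension five.

The simplest previous proof that I know is due to Smith and Uhlenbeck [SU]; see also Donaldson's account [D]. They derive a scalar differential inequality from the Weitzenböck formula and an improved Kato inequality. They deduce that $F$ is bounded, using elliptic theory in Morrey spaces and a maximum principle for singular solutions. Finally they prove a Coulomb gauge theorem for singular connections. Their method also covers Higgs fields, which are not considered here. It is the basis of the later results in [CW] and [C].

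### What is new

We prove the following statement. It implies Theorem 1 by Price's monotonicity formula. We write $\operatorname{avg}_Bf$ for the mean of $f$ over $B$.

**Theorem 2.** *There is $\delta_0=\delta_0(n,G)\in(0,1]$ with the following property. Let $U\subset\mathbb R^n$ be bounded, open and convex, and let $S\subset U$ be relatively closed with $\mathcal H^{n-2}(S)=0$. Let $A$ be a smooth Yang–Mills connection on $U\setminus S$ with $F\in L^2(U)$. Suppose that $0<\delta\le\delta_0$ and*
$$\big(\operatorname{avg}_{B(x,r)}|F|^2\big)^{1/2}\le\delta r^{-2}\qquad\text{whenever }B(x,r)\subset U.\tag{2}$$
*Then:*

(i) *$|F(x)|\le8\delta\operatorname{dist}(x,\partial U)^{-2}$ for all $x\in U\setminus S$.*

(ii) *There is a smooth $\sigma:U\setminus S\to G$ such that $\sigma(A)$ extends smoothly to $U$. For every compact $K\subset U$ and every $j\ge0$,*
$$\sup_K|\nabla^j\sigma(A)|\le C(j,K,U,G)\,\delta .$$

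The proof rests on two observations.

1. **One can average estimates instead of gauges.** In a radial gauge, the curvature is harmonic up to a quadratic error. This gives an approximate mean value inequality for $|F|$. Since $|F|$ is gauge invariant, we may average that inequality over the centre of the gauge. A maximal function argument then bounds $F$.

2. **The radial gauge is already a smooth gauge.** In it, the connection is as regular as its curvature, while the field equations make the curvature one derivative more regular than the connection.

Thus the same two formulas, (5) and (6) below, give both boundedness and smoothness. We use no Weitzenböck formula, improved Kato inequality, elliptic theory in Morrey spaces, singular maximum principle or Coulomb gauge. We also do not assume the $\varepsilon$-regularity theorem for smooth Yang–Mills connections, which is the case $S=\emptyset$.

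The hypothesis on $S$ in Theorem 2 is weaker than the condition $\mathcal H^{n-4}(S)<\infty$ of [TT, SU]. It cannot be relaxed to $\mathcal H^{n-2}(S)<\infty$. To see this, let $\theta$ be the angle around $\{x_1=x_2=0\}$. The flat $U(1)$ connection $\frac{\sqrt{-1}}2d\theta$ has holonomy $-1$ around arbitrarily small loops, so it has no smooth extension in any gauge.

Several ideas are borrowed. The radial gauge formula is classical; see [U]. Radial gauges with a random centre, defined off the shadow of $S$, come from [TT, §§4–5]. The plan of bounding $F$ before choosing the final gauge is that of [SU]. We twice use Hedberg's device [H] of balancing a maximal function against a large-scale bound, in the form used by Adams [A].

## 2. Classical tools

Let $\Gamma$ be the fundamental solution of $\Delta$ on $\mathbb R^n$, so that $|\nabla\Gamma(y)|\le C|y|^{1-n}$. Functions may be vector valued. We use three textbook facts.

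**(M)** The maximal operator $Mf(y)=\sup_{B\ni y}\operatorname{avg}_B|f|$, where $B$ ranges over balls containing $y$, is bounded on $L^p(\mathbb R^n)$ for $p>1$ [St, Ch. I].

**(W)** A distribution $h$ with $\Delta h=0$ is a smooth function. Moreover $|h|$ is subharmonic, so $\operatorname{avg}_{B(x,r)}|h|$ is nondecreasing in $r$ [LL, Ch. 9].

**(E)** Let $V\Subset V'$ be bounded convex open sets. Suppose that $f,g\in L^\infty(V')$ and $\Delta f=\operatorname{div}g$ in distributions. Then, after changing $f$ on a null set,
$$\|f\|_{C^{0,1/2}(V)}\le C\big(\|f\|_{L^\infty(V')}+\|g\|_{L^\infty(V')}\big),\tag{3}$$
$$\|f\|_{C^{k+1,1/2}(V)}\le C_k\big(\|f\|_{L^\infty(V')}+\|g\|_{C^{k,1/2}(V')}\big),\qquad k\ge0,\tag{4}$$
the latter whenever its right side is finite. The constants depend on $V$ and $V'$. These are the Hölder estimates for the Newtonian potential [GT, Ch. 4], [LL, Ch. 10]: if $\chi\in C_c^\infty(V')$ equals $1$ near $\overline V$, then $f-\operatorname{div}(\Gamma*(\chi g))$ is harmonic near $\overline V$.

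We also need a standard cutoff lemma (compare [HP]).

**Lemma 3.** *Let $(p,p')$ be $(1,\infty)$ or $(2,2)$. Let $Z$ be relatively closed in an open set $W\subset\mathbb R^n$, with $\mathcal H^{n-p}(Z)=0$. Let $L=L_i\partial_i$, where the $L_i$ are constant matrices. If $f\in L^{p'}_{\rm loc}(W)$, $g\in L^1_{\rm loc}(W)$, and $Lf=g$ in distributions on $W\setminus Z$, then $Lf=g$ in distributions on $W$.*

*Proof.* Let $\varphi\in C_c^\infty(W)$ and $0<\tau<1$. Cover the compact set $Z\cap\operatorname{supp}\varphi$ by finitely many open balls $B(x_\alpha,r_\alpha)$ with $\sum r_\alpha^{n-p}<\tau$. Choose Lipschitz functions $0\le\eta_\alpha\le1$ that vanish on $B(x_\alpha,r_\alpha)$, equal $1$ outside $B(x_\alpha,2r_\alpha)$, and satisfy $|\nabla\eta_\alpha|\le1/r_\alpha$. Then $\eta=\min_\alpha\eta_\alpha$ satisfies
$$\int|\nabla\eta|^p\le C\tau,\qquad|\{\eta\ne1\}|\le C\tau .$$
The Lipschitz function $\eta\varphi$ has compact support in $W\setminus Z$, so
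$$\int\eta\,\big(g\varphi+L_if\,\partial_i\varphi\big)=-\int\varphi\,L_if\,\partial_i\eta .$$
By Hölder's inequality the right side is $O(\tau^{1/p})$. Let $\tau\to0$. ∎

## 3. The radial gauge

In §§3–5 we assume the hypotheses of Theorem 2. Put $u=|F|$ on $U\setminus S$, and $u=0$ elsewhere. For $z\in U\setminus S$, the *shadow* of $S$ seen from $z$ is
$$\Sigma=\{y\in U:\text{ the segment }[z,y]\text{ meets }S\}.$$
It contains $S$ and is relatively closed in $U$. The open set $U\setminus\Sigma$ is star-shaped about $z$.

**Lemma 4.** *We have $\mathcal H^{n-1}(\Sigma)=0$. There is a smooth $\sigma:U\setminus\Sigma\to G$ such that $a=\sigma(A)$ and its curvature $H=\sigma F\sigma^{-1}$ lie in $L^2(U)$ and satisfy*
$$a_j(y)=\int_0^1t\,(y-z)_i\,H_{ij}\big(z+t(y-z)\big)\,dt\qquad\text{for }y\in U\setminus\Sigma,\tag{5}$$
$$\Delta H=\partial_k\,q_k(a,H)\qquad\text{in distributions on all of }U.\tag{6}$$
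*Here the $q_k$ are fixed bilinear maps, depending only on $n$ and $\mathfrak g$.*

*Proof.* Translate so that $z=0$.

*The shadow.* Since $S$ misses a neighbourhood of $0$ and $U$ is bounded, there is $T<\infty$ such that $\Sigma$ lies in the image of $S\times[1,T]$ under the Lipschitz map $(y,s)\mapsto sy$. The product of a ball of radius $r\le1$ with $[1,T]$ is covered by $CT/r$ balls of radius $2r$. Hence $\mathcal H^{n-2}(S)=0$ implies $\mathcal H^{n-1}(S\times[1,T])=0$, and so $\mathcal H^{n-1}(\Sigma)=0$.

*The gauge.* Define $\sigma$ on $U\setminus\Sigma$ by parallel transport along rays:
$$\frac{d}{dt}\sigma(ty)=\sigma(ty)\,y_iA_i(ty),\qquad\sigma(0)=1.$$
It is smooth, by smooth dependence of solutions of ordinary differential equations on parameters. The equation says that $y_ia_i(y)=0$. Therefore $y_iH_{ij}=y_i\partial_ia_j+a_j$, which gives
$$\frac d{dt}\big(t\,a_j(ty)\big)=t\,y_iH_{ij}(ty).$$
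Integrating proves (5).

We have $|H|=u$ almost everywhere, so $H\in L^2(U)$. The norms $\|u(t\,\cdot)\|_{L^2(U)}$ are bounded for $0<t\le1$. For small $t$ this holds because $u$ is bounded near $0$, and for the remaining $t$ because the norm is at most $t^{-n/2}\|u\|_{L^2}$. By (5) and Minkowski's inequality, $a\in L^2(U)$.

*The equation.* On $U\setminus\Sigma$, the Yang–Mills equation and the Bianchi identity read
$$\begin{aligned}\partial_kH_{kj}&=-[a_k,H_{kj}],\\ \partial_kH_{ij}+\partial_iH_{jk}+\partial_jH_{ki}&=-[a_k,H_{ij}]-[a_i,H_{jk}]-[a_j,H_{ki}].\end{aligned}\tag{7}$$
The right sides lie in $L^1(U)$. Since $|H|=u$ is locally bounded on $U\setminus S$, Lemma 3 with $p=1$ and $Z=\Sigma\setminus S$ extends (7) to $U\setminus S$. Since $H\in L^2(U)$, Lemma 3 with $p=2$ and $Z=S$ then extends (7) to $U$. Now (6) follows by substituting (7) into the identity
$$\Delta H_{ij}=\partial_k\big(\partial_kH_{ij}+\partial_iH_{jk}+\partial_jH_{ki}\big)+\partial_i(\partial_kH_{kj})-\partial_j(\partial_kH_{ki}).\qquad∎$$

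## 4. The curvature is bounded

In this section, constants depend only on $n$ and $G$.

**Lemma 5** (approximate mean value inequality). *For every ball $B=B(x,r)\subset U$,*
$$\operatorname{avg}_{B(x,r/2)}u\le\operatorname{avg}_Bu+C\delta^{1/2}\,r\operatorname{avg}_Bu^{3/2}.\tag{8}$$

*Proof.* Fix $z\in B\setminus S$, and let $a,H$ be given by Lemma 4. Put
$$e=\partial_k\Gamma*\big(1_B\,q_k(a,H)\big).$$
Since $\int_{|y|<2r}|\nabla\Gamma|\le Cr$, we have
$$\operatorname{avg}_B|e|\le Cr\operatorname{avg}_B(|a|\,u).$$
By (6), $H-e$ is harmonic in $B$. So (W) gives
$$\operatorname{avg}_{B(x,r/2)}u\le\operatorname{avg}_B|H-e|+2^n\operatorname{avg}_B|e|\le\operatorname{avg}_Bu+(2^n+1)\operatorname{avg}_B|e| .$$
By (5), for almost every $y\in B$,
$$|a(y)|\le b_z(y):=2r\int_0^1u\big(ty+(1-t)z\big)\,dt .$$
Consequently
$$\operatorname{avg}_{B(x,r/2)}u\le\operatorname{avg}_Bu+Cr\operatorname{avg}_B(u\,b_z).\tag{9}$$

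This inequality involves only $u$, and it holds for almost every $z\in B$. We now average it over $z$.

Let $m=M(1_Bu)$, and fix $y\in B$ and $0<t<1$. As $z$ ranges over $B$, the point $ty+(1-t)z$ ranges uniformly over a ball of radius $\rho=(1-t)r$. That ball contains $y$ and is contained in $B$. The mean of $u$ over it is therefore at most $m(y)$, and by (2) it is also at most $\delta\rho^{-2}$. Hence
$$\operatorname{avg}_{z\in B}b_z(y)\le2\int_0^\infty\min\big(m(y),\delta\rho^{-2}\big)\,d\rho=4\,\delta^{1/2}m(y)^{1/2}.$$
By Hölder's inequality and (M) with $p=3/2$,
$$\int_Bu\,m^{1/2}\le\Big(\int_Bu^{3/2}\Big)^{2/3}\Big(\int m^{3/2}\Big)^{1/3}\le C\int_Bu^{3/2}.$$
Averaging (9) over $z$ and using Tonelli's theorem now gives (8). ∎

**Proof of Theorem 2(i).** Let $d(x)=\operatorname{dist}(x,\partial U)$ and $w=d^2u$. Then $w\in L^2(\mathbb R^n)$. Define
$$\mathcal Nf=\big(M(|f|^{3/2})\big)^{2/3}.$$
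This operator is subadditive by Minkowski's inequality. It is bounded on $L^2(\mathbb R^n)$ by (M) with $p=4/3$. We claim that
$$w\le4\delta+C_*\delta\,\mathcal Nw\tag{10}$$
for a constant $C_*=C_*(n,G)$.

It suffices to check this at $x\in U\setminus S$. Put
$$R=d(x)/2,\qquad r_k=2^{-k}R,\qquad\lambda=R^{-2}\mathcal Nw(x).$$
We may assume that $0<\lambda<\infty$, since otherwise (10) is trivial. On $B(x,R)$ we have $d\ge R$, so $u\le R^{-2}w$ there. Together with (2), this gives
$$\operatorname{avg}_{B(x,r_k)}u^{3/2}\le\min\big(\lambda,\delta r_k^{-2}\big)^{3/2},\qquad k\ge0.$$
Sum (8) over the radii $r_k$. Since $u$ is continuous at $x$, we obtain
$$u(x)\le\delta R^{-2}+C\delta^{1/2}\sum_{k\ge0}r_k\min\big(\lambda,\delta r_k^{-2}\big)^{3/2}.$$
Split the sum at the radius $r_*=(\delta/\lambda)^{1/2}$. The two geometric series total at most
$$2r_*\lambda^{3/2}+2\delta^{3/2}r_*^{-2}=4\delta^{1/2}\lambda .$$
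Thus $u(x)\le\delta R^{-2}+C\delta\lambda$. Multiplying by $d(x)^2=4R^2$ proves (10).

Now let $v=\max(w-8\delta,0)$, which lies in $L^2(\mathbb R^n)$. Since $w\le8\delta+v$, we have $\mathcal Nw\le8\delta+\mathcal Nv$. If $C_*\delta\le1/2$, then (10) gives $w\le8\delta+C_*\delta\,\mathcal Nv$. Hence $v\le C_*\delta\,\mathcal Nv$, and so
$$\|v\|_{L^2}\le C\delta\,\|v\|_{L^2}.$$
For $\delta_0$ small, this forces $v=0$ almost everywhere. By continuity, $w\le8\delta$ on $U\setminus S$. ∎

## 5. The radial gauge is smooth

**Proof of Theorem 2(ii).** Fix a closed ball $D\subset U$, depending only on $U$. Choose any $z\in D\setminus S$, and let $\Sigma,\sigma,a,H$ be as in Lemma 4.

Let $\mathcal V$ be the family of convex open sets $V$ with $D\subset V\Subset U$. Every compact subset of $U$ lies in a member of $\mathcal V$. In particular, each $V\in\mathcal V$ is compactly contained in some $V'\in\mathcal V$. Constants below may depend on $G,U,V,k$, but not on $A$, $S$, $\delta$ or $z$.

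For $0\le t\le1$, the map $y\mapsto z+t(y-z)$ sends each $V\in\mathcal V$ into itself, and its derivative is $tI$. Therefore

$(*)$ the linear operator $H\mapsto a$ given by (5) is bounded on $C^{k,1/2}(V)$ for every $k\ge0$.

*Extending the connection.* By part (i) and (5), $|H|+|a|\le C\delta$ on $V\setminus\Sigma$, for each $V\in\mathcal V$. By (6) and (3), $H$ agrees almost everywhere with a continuous function on $U$ whose $C^{0,1/2}(V)$ norm is at most $C\delta$. The two agree everywhere on the open set $U\setminus\Sigma$, where both are continuous. We denote this extension again by $H$, and extend $a$ to $U$ by formula (5).

We claim that for every $k\ge0$ and every $V\in\mathcal V$,
$$\|H\|_{C^{k,1/2}(V)}+\|a\|_{C^{k,1/2}(V)}\le C\delta .\tag{11}$$
For $k=0$ this follows from the preceding paragraph and $(*)$. Suppose that it holds for $k$, and take $V\Subset V'$ in $\mathcal V$. The products $q_i(a,H)$ have $C^{k,1/2}(V')$ norm at most $C\delta^2\le C\delta$. By (6) and (4), $\|H\|_{C^{k+1,1/2}(V)}\le C\delta$. By $(*)$, the same bound holds for $a$. This proves (11).

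Thus $a$ is smooth on $U$ and satisfies the required estimates.

*Extending the gauge transformation.* So far $\sigma$ is defined only on $U\setminus\Sigma$, where
$$d\sigma=\sigma A-a\sigma .\tag{12}$$
The map $\sigma$ is bounded, and $A$ and $a$ are smooth on $U\setminus S$. By Lemma 3 with $p=1$ and $Z=\Sigma\setminus S$, equation (12) holds in distributions on $U\setminus S$. Its right side is locally bounded there, so $\sigma$ extends to a locally Lipschitz map on $U\setminus S$.

The extension takes values in $G$, because $G$ is closed and $U\setminus\Sigma$ is dense. By (12), $\sigma\in C^k$ implies $\sigma\in C^{k+1}$. Hence $\sigma$ is smooth, and $\sigma(A)=a$ on all of $U\setminus S$. ∎

## 6. Proof of Theorem 1

We may assume $\varepsilon>0$. (If $F=0$, formula (5) gives $a=0$, and $\sigma$ extends as above.) Take $U=(-\frac12,\frac32)^n$. Since $\mathcal H^{n-4}(S)<\infty$, we have $\mathcal H^{n-2}(S\cap U)=0$. It remains to verify (2). This is Price's monotonicity argument [P], which we include for completeness.

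Let $x\in U$ and $0<r\le\frac12$. Let $\phi\ge0$ be a smooth nonincreasing function on $[0,\infty)$, equal to $1$ near $0$ and with support in $[0,1)$. Write $s=|y-x|/r$ and $\nu=(y-x)/|y-x|$. Taking $X(y)=\phi(s)(y-x)$ in (1) gives
$$\int\big((n-4)\phi(s)+s\phi'(s)\big)|F|^2=4\int s\phi'(s)\sum_i|F_{ij}\nu_j|^2\le0 .$$
Therefore
$$\frac d{dr}\Big(r^{4-n}\int\phi(s)|F|^2\Big)=-r^{3-n}\int\big((n-4)\phi(s)+s\phi'(s)\big)|F|^2\ge0 .$$
Compare the radii $r$ and $\frac12$, and let $\phi$ increase to $1_{[0,1)}$. We obtain
$$r^{4-n}\int_{B(x,r)}|F|^2\le2^{n-4}\varepsilon^2 .$$
For balls $B(x,r)\subset U$ with $r>\frac12$, the same inequality is immediate from $\|F\|_{L^2}\le\varepsilon$.

Hence (2) holds with $\delta=C(n)\varepsilon$. Choose $\varepsilon_0$ so that $C(n)\varepsilon_0\le\delta_0$, and apply Theorem 2(ii) with $K=[0,1]^n$. ∎
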